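# The square-root law for average hyperbolicity and tree approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every similarity function $s:S\times S\to[0,b]$ on a probability space satisfies $\operatorname{Tree}(s)\le 3\sqrt{b\operatorname{Hyp}(s)}$. This improves Yim's exponent $1/3$ to the optimal exponent $1/2$ and answers a question from that paper. We also find the optimal exponent for unbounded similarities under a $p$-th moment condition, for every $p>1$. Two further results are a diameter-free tree approximation theorem for metric spaces and the optimal constant in the ultrametric fitting inequality of Yim and Gilbert. The proof contracts well-connected sets onto random representatives. In expectation, each contraction is paid for by the bad triangles it destroys, at all thresholds at once.

## 1. Introduction

We use the setting of [2, 8]. Let $(S,\mathcal F,\mathbb P)$ be a countably generated probability space with measurable diagonal. Atoms are allowed. Let $X,Y,Z$ be independent points with law $\mathbb P$. A *similarity* is a symmetric, measurable, integrable function $s:S\times S\to[0,\infty)$. Put
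$$
\operatorname{Hyp}(s)=\mathbb E\big(\min\{s(X,Z),s(Y,Z)\}-s(X,Y)\big)_+,\qquad
\operatorname{Tree}(s)=\inf_T\mathbb E\,|s(X,Y)-\langle X,Y\rangle_T| .
$$
The infimum is over *compatible* trees. These are rooted trees with leaf set $S$, finitely many other vertices, and positive edge lengths. The set of leaves below each vertex must be measurable, and so must the length of the leaf edge as a function of the leaf. The Gromov product $\langle x,y\rangle_T$ is the length shared by the paths from the root to $x$ and to $y$.

### Previous results

For $s\le b$, Chatterjee and Sloman [2] used a regularity lemma to show that $\operatorname{Tree}(s)$ is small when $\operatorname{Hyp}(s)$ is small. The best bound we know of is due to Yim [8]:
$$
\operatorname{Tree}(s)\le (63/e)^{1/3}\,b^{2/3}\operatorname{Hyp}(s)^{1/3}. \tag{1}
$$
Yim showed that the exponent cannot exceed $1/2$, and asked whether $\operatorname{Tree}(s)\le C\sqrt{b\operatorname{Hyp}(s)}$ always holds [8, §5].

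For a metric $d$ on $n$ points, let $\Delta(d)$ be the sum, over unordered triples of points, of the largest distance minus the second largest. Write $\|d-d'\|_1$ for the sum of $|d-d'|$ over unordered pairs. Yim and Gilbert [9] construct an ultrametric $d_U$ with $\|d-d_U\|_1\le4\Delta(d)$. The construction behind (1) gives error $O\big(n\operatorname{diam}(d)^{2/3}\Delta(d)^{1/3}\big)$. Constant-factor approximation algorithms for ultrametric fitting are also known [3], but they compare the error with the optimum rather than with $\Delta(d)$.

For a single graph, the recent preprint [6] gives a sharp quadratic inequality between the edit distance to a disjoint union of cliques and the number of induced three-vertex paths. This corresponds to two-valued $s$. We do not use that result, and we claim no novelty for that case. For general $s$, the difficulty is that the clusterings at different thresholds must be nested.

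### New results

For $1\le p\le\infty$ let $M_p(s)=\mathbb E\,\|s(X,\cdot)\|_{L^p(\mathbb P)}$.

**Theorem 1.** *Every similarity $s:S\times S\to[0,b]$ satisfies*
$$
\operatorname{Tree}(s)\le 3\sqrt{b\operatorname{Hyp}(s)}. \tag{2}
$$
*More generally, let $1<p\le\infty$ and $\alpha=\frac{p-1}{2p-1}$, with $\alpha=\frac12$ if $p=\infty$. Every similarity with $M_p(s)<\infty$ satisfies*
$$
\operatorname{Tree}(s)\le 3\,M_p(s)^{1-\alpha}\operatorname{Hyp}(s)^{\alpha}. \tag{3}
$$
*For each $p$, inequality (3) fails for every larger $\alpha$, whatever constant replaces $3$.*

One always has $\operatorname{Hyp}(s)\le b/3$, because at most one cyclic rotation of a triple contributes. Hence (2) is strictly stronger than (1) whenever $\operatorname{Hyp}(s)>0$. We do not determine the best constant in (2). It lies between $\sqrt2$ and $3$ (see §5).

Four points of a pseudometric space can be split into two pairs in three ways, giving three sums of two distances. Let $\operatorname{hyp}(x,y,z,w)$ be half the difference between the two largest sums. A *tree pseudometric* is one for which $\operatorname{hyp}$ vanishes identically.

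**Theorem 2.** *Let $d$ be a measurable metric on $S$ with $\bar d=\mathbb E\,d(X,Y)<\infty$. Let $\bar h$ be the mean of $\operatorname{hyp}$ over four independent points. For every $\varepsilon>0$ there is a measurable tree pseudometric $d_T$ with*
$$
\mathbb E\,|d(X,Y)-d_T(X,Y)|\le\sqrt{12\,\bar d\,\bar h}+\varepsilon .
$$
*The exponent of $\bar h$ is optimal, even among spaces of diameter $2$.*

**Theorem 3.** *For every metric $d$ on $n\ge3$ points there is an ultrametric $d_U$ with*
$$
\|d-d_U\|_1\le\min\Big\{\Delta(d),\ 3\sqrt{n\operatorname{diam}(d)\,\Delta(d)/2}\Big\}.
$$
*A randomized algorithm attains this bound in expectation using polynomially many arithmetic operations. The coefficient $1$ of $\Delta(d)$ is optimal for every $n\geq 3$.*

All three upper bounds follow from one statement about nested graphs, Theorem 4 below.

Several ingredients have precedents. The reduction to threshold graphs is from [8, 9], and charging errors to bad triangles is standard in correlation clustering [1]. Bottom-up merging under a half-degree condition appears in [9]. Our contraction is a randomized form of Zykov symmetrization [10], and passing to a minimal dense set to gain connectivity follows Mader [7].

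## 2. Nested graphs

Let $V$ be a finite set with weights $m_v>0$, and write $m(Q)=\sum_{v\in Q}m_v$. A *graph* is a symmetric function $A:V\times V\to\{0,1\}$. Each vertex may or may not have a loop. Define $N_A(x)=\{y:A(x,y)=1\}$ and
$$
e_A(P,Q)=\sum_{x\in P,\,y\in Q}m_xm_yA(x,y),\qquad \bar e_A(P,Q)=m(P)m(Q)-e_A(P,Q),
$$
$$
\|F\|=\sum_{x,y}m_xm_y|F(x,y)|,\qquad
\beta(A)=\sum_{(x,y,z)\in V^3}m_xm_ym_z\,A(x,z)A(y,z)\big(1-A(x,y)\big).
$$
These sums are over ordered tuples, with repetitions allowed. A graph is *transitive* if it is transitive as a relation. It then consists of disjoint cliques with loops, called its *classes*, together with isolated loopless vertices.

**Theorem 4.** *Let $A_1\le\dots\le A_L$ be graphs on $V$ and let $\delta>0$. There are random transitive graphs $K_1\le\dots\le K_L$ such that, for every $j$,*
$$
\mathbb E\|A_j-K_j\|\le\frac2\delta\,\beta(A_j)+\sum_{x\in V}m_x\min\Big\{m(N_{A_j}(x)),\frac{9\delta}8\Big\}. \tag{4}
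$$
*If every vertex has a loop in $A_1$ and weight at least $\delta/2$, the last sum can be omitted.*

The bound at level $j$ involves neither $L$ nor the other graphs. We fix $\delta$ for the rest of this section.

### 2.1. Random contraction

Let $C\subseteq V$ have at least two vertices. To *contract* $C$, choose a representative $R\in C$ with $\Pr(R=v)=m_v/m(C)$, and replace $C$ by one vertex $c$ of weight $m(C)$. A graph $B$ on $V$ becomes the graph $B'$ that agrees with $B$ outside $C$ and has
$$
B'(c,c)=1,\qquad B'(c,y)=B(R,y)\quad(y\notin C).
$$
Let $\pi$ be the quotient map. The *pullback* of $B'$ is the graph $\widetilde B(x,y)=B'(\pi x,\pi y)$ on $V$. Pulling back preserves $\beta$ and $\|\cdot\|$. Contracting several graphs with the same $R$ preserves inequalities between them.

Call $C$ *contractible for $B$* if $|C|\ge2$ and, with $D=m(C)$,

- **(C1)** $e_B(Q,C\setminus Q)\ge\dfrac{\delta}{D}\,m(Q)\,m(C\setminus Q)$ for every $Q\subseteq C$;
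- **(C2)** $m(N_B(v)\cap C)\ge D/2$ for every $v\in C$.

Both conditions persist when edges are added to $B$. Taking $Q$ to be a single vertex in (C1) shows that a contractible set has weight at least $\delta$.

**Lemma 5.** *If $C$ is contractible for $B$, then*
$$
\mathbb E\|B-\widetilde B\|\le\frac2\delta\big(\beta(B)-\mathbb E\beta(\widetilde B)\big).
$$

*Proof.* For $v\in V$ put
$$
Q_v=N_B(v)\cap C,\qquad q_v=m(Q_v),\qquad \gamma_v=e_B(Q_v,C\setminus Q_v).
$$
Classify the triples $(x,y,z)$ in the definition of $\beta$ by their number of coordinates in $C$.

Triples with no coordinate in $C$ contribute equally to $\beta(B)$ and $\beta(\widetilde B)$.

For triples with exactly one coordinate in $C$, fix the other two coordinates and sum over the one in $C$. The contribution to $\beta(B)$ has the form $\sum_{v\in C}m_vf(v)$, and the contribution to $\beta(\widetilde B)$ is $Df(R)$. These agree in expectation.

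Triples with at least two coordinates in $C$ contribute nothing to $\beta(\widetilde B)$. Indeed, if $x,y\in C$ then $\widetilde B(x,y)=1$. If $x,z\in C$ then $\widetilde B(y,z)=\widetilde B(x,y)$, and the case $y,z\in C$ is symmetric.

Thus $\beta(B)-\mathbb E\beta(\widetilde B)$ is exactly the contribution to $\beta(B)$ of the triples with at least two coordinates in $C$. For fixed $v$, the triples $(v,y,z)$ with $y,z\in C$ contribute $m_v\gamma_v$. If $v\notin C$, the triples $(y,v,z)$ with $y,z\in C$ contribute the same amount again. Therefore
$$
\beta(B)-\mathbb E\beta(\widetilde B)\ge\sum_{v\in C}m_v\gamma_v+2\sum_{v\notin C}m_v\gamma_v. \tag{5}
$$

Now let $v\notin C$. With probability $q_v/D$ we have $R\in Q_v$, and $v$ gains neighbours of total weight $D-q_v$. Otherwise $v$ loses neighbours of total weight $q_v$. Inside $C$, all missing edges and loops are added. Hence
$$
\mathbb E\|B-\widetilde B\|=\sum_{v\in C}m_v(D-q_v)+2\sum_{v\notin C}m_v\,\frac{2q_v(D-q_v)}D. \tag{6}
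$$
By (C2), $D-q_v\le 2q_v(D-q_v)/D$ for $v\in C$. By (C1), $2q_v(D-q_v)/D\le2\gamma_v/\delta$ for every $v$. Comparing (6) with (5) proves the lemma. ∎

### 2.2. Finding contractible sets

Fix a graph $A$ and drop it from the subscripts. Define
$$
g(t)=\int_0^t\min\{2(\tau-\delta)_+,\ \delta/2\}\,d\tau .
$$
This function is convex, vanishes on $[0,\delta]$, and equals $\frac\delta2(t-\frac{9\delta}8)$ for $t\ge5\delta/4$. Consequently
$$
g(t)\ge\frac\delta2\Big(t-\frac{9\delta}8\Big)_+\qquad(t\ge0). \tag{7}
$$
Call a set $C$ *dense* if $\bar e(C,C)<g(m(C))$. Call a vertex *light* if its weight is less than $\delta$.

**Lemma 6.** *Every dense set of light vertices contains a contractible set.*

*Proof.* Let $C$ be an inclusion-minimal dense subset and put $D=m(C)$. Since $g(D)>0$, we have $D>\delta$, and so $|C|\ge2$.

Let $Q\subseteq C$ be nonempty, with weight $q$. The set $C\setminus Q$ is not dense, so
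$$
2\bar e(Q,C\setminus Q)+\bar e(Q,Q)=\bar e(C,C)-\bar e(C\setminus Q,C\setminus Q)\le g(D)-g(D-q). \tag{8}
$$
For $Q=\{v\}$, the left side is at least $m_v\,m(C\setminus N(v))$ and the right side is at most $m_v\delta/2$. Thus $m(C\setminus N(v))\le\delta/2<D/2$, which gives (C2).

For (C1), by symmetry we may assume $0<q\le D/2$. Put $\rho=D-\delta>0$. Then (C1) is equivalent to $\bar e(Q,C\setminus Q)\le\rho q(1-q/D)$. By (8), it suffices to prove
$$
g(D)-g(D-q)\le2\rho q(1-q/D). \tag{9}
$$
The right side of (9) is at least $\rho q$. There are three cases.

- If $\rho\ge\delta/2$, the left side is at most $q\delta/2\le\rho q$.
- If $q\ge\rho$, the left side is at most $g(D)\le\rho^2\le\rho q$.
- If $q<\rho<\delta/2$, the left side is at most $\rho^2-(\rho-q)^2=2\rho q-q^2$. Since $2\rho\le D$, this is at most $2\rho q-2\rho q^2/D$.

This proves (9). ∎

**Lemma 7.** *Suppose $A$ has no contractible set, and let $V_0$ be the set of light vertices. Then*
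$$
\sum_{x\ne y}m_xm_yA(x,y)\le\frac2\delta\,\beta(A)+\sum_{z\in V_0}m_z\min\Big\{m(N(z)\cap V_0),\frac{9\delta}8\Big\}.
$$

*Proof.* For $z\in V_0$ put $N_z=N(z)\cap V_0$. By Lemma 6, $N_z$ is not dense. So (7) gives
$$
m(N_z)\le\min\Big\{m(N_z),\frac{9\delta}8\Big\}+\frac2\delta\,\bar e(N_z,N_z).
$$
Multiply by $m_z$ and sum over $z\in V_0$. The left side becomes $e(V_0,V_0)$. The sum $\sum_{z\in V_0}m_z\bar e(N_z,N_z)$ is the contribution of $V_0^3$ to $\beta(A)$. This accounts for the edges inside $V_0$.

Now take an edge $\{x,y\}$ with $x\ne y$ that is not inside $V_0$. Label it so that $m_x\ge m_y$, and note that $m_x\ge\delta$. The set $\{x,y\}$ satisfies (C1), and it satisfies (C2) at $y$. If $x$ had a loop, it would also satisfy (C2) at $x$ and would be contractible. So $x$ has no loop.

The triple $(x,x,y)$ therefore contributes $m_x^2m_y\ge\frac\delta2\cdot2m_xm_y$ to $\beta(A)$, while the edge contributes $2m_xm_y$ to the left side of the lemma. These triples lie outside $V_0^3$ and are distinct for distinct edges. Adding the two estimates finishes the proof. ∎

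### 2.3. Proof of Theorem 4

Run stages $j=1,\dots,L$. In stage $j$, as long as the current $j$-th graph has a contractible set, choose one by a fixed rule. Contract it in all $L$ graphs, using the same random representative. The current graphs remain nested, and there are at most $|V|-1$ contractions in total.

At the end of stage $j$, let $\pi_j$ be the quotient map from $V$ to the current vertex set. Let $A_j^*$ be the pullback to $V$ of the current $j$-th graph, and define
$$
K_j(x,y)=A_j^*(x,y)\,\mathbf 1\{\pi_jx=\pi_jy\}.
$$
Thus $K_j(x,y)=1$ exactly when $x$ and $y$ have the same image and that image has a loop in the $j$-th graph. This relation is transitive. A loop in the $j$-th graph is also a loop in the next graph, and loops survive contraction. Hence $K_j\le K_{j+1}$.

Fix $j$. By nesting, every set contracted in stages $1,\dots,j$ is contractible for the $j$-th graph at that moment. Apply Lemma 5 to each of these contractions, conditionally on the past. The decreases of $\beta$ telescope, and the triangle inequality gives
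$$
\mathbb E\|A_j-A_j^*\|\le\frac2\delta\big(\beta(A_j)-\mathbb E\beta(A_j^*)\big). \tag{10}
$$

At the end of stage $j$, Lemma 7 applies to the current $j$-th graph, and its left side equals $\|A_j^*-K_j\|$. Every vertex created by a contraction has weight at least $\delta$. So the light vertices are original vertices, with their original weights and their original adjacencies to each other. Therefore
$$
\|A_j^*-K_j\|\le\frac2\delta\,\beta(A_j^*)+\sum_{x\in V}m_x\min\Big\{m(N_{A_j}(x)),\frac{9\delta}8\Big\}. \tag{11}
$$
Adding (10) to the expectation of (11) proves (4).

Finally, suppose all vertices have loops and weight at least $\delta/2$. This remains true after contractions, and it makes every pair of distinct adjacent vertices contractible. So $A_j^*=K_j$, and (10) alone gives the last assertion. ∎

### 2.4. Running time

The construction can be modified to use polynomially many operations in $|V|$ and $L$. In this subsection, $A_k$ denotes the current $k$-th graph, and density refers to $A_j$ during stage $j$.

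First look for a contractible pair, and contract it if one exists. Otherwise look for a light vertex $z$ such that $C=N_{A_j}(z)\cap V_0$ is dense. If there is none, end the stage. The proof of Lemma 7 uses only the failure of these two tests, so (11) still holds.

If such a set $C$ is found, examine the sets
$$
C\setminus\{v\},\qquad C\cap N_{A_k}(v),\qquad C\setminus N_{A_k}(v),
$$
for all current vertices $v$ and all $k\ge j$. Whenever one of them is a dense proper subset of $C$, replace $C$ by it and repeat. This stops after at most $|V|$ replacements. Then contract $C$.

The final set has weight greater than $\delta$. The proof of Lemma 6 shows that it satisfies (C2), and that it satisfies (C1) for every $Q=C\cap N_{A_k}(v)$ with $k\ge j$. These are the only instances of (C1) used when Lemma 5 is applied to $B=A_k$. So (10) also still holds.

## 3. The upper bounds in Theorem 1

For $\eta>0$ define
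$$
\Lambda_\eta(s)=\int_S\int_0^\infty\min\big\{\mathbb P(s(x,Y)>t),\ \eta\big\}\,dt\,d\mathbb P(x).
$$

**Proposition 8.** *For every similarity $s$ and every $\eta>0$,*
$$
\operatorname{Tree}(s)\le\Lambda_\eta(s)+\frac9{4\eta}\operatorname{Hyp}(s).
$$

*Proof.* In the norm of $L^1(\mathbb P\otimes\mathbb P)$, the functional $\operatorname{Tree}$ is $1$-Lipschitz and $\operatorname{Hyp}$ is $3$-Lipschitz. The functional $\Lambda_\eta$ is $1$-Lipschitz, because $\int_0^\infty|\mathbf 1\{a>t\}-\mathbf 1\{a'>t\}|\,dt=|a-a'|$ for $a,a'\ge0$.

Every similarity is an $L^1$ limit of symmetric nonnegative functions that are constant on products of cells of a finite measurable partition. So we may assume that $s$ has this form. After absorbing null cells into another cell, we may also assume that all cells have positive measure. Let $V$ be the set of cells, weighted by their measures.

Let $t_1>\dots>t_L$ be the positive values of $s$ and put $t_{L+1}=0$. Set $\ell_j=t_j-t_{j+1}$ and $A_j=\mathbf 1\{s\ge t_j\}$. These are nested graphs on $V$. Integrating over thresholds gives
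$$
s=\sum_j\ell_jA_j,\qquad
\operatorname{Hyp}(s)=\sum_j\ell_j\beta(A_j),\qquad
\Lambda_\eta(s)=\sum_j\ell_j\sum_{x\in V}m_x\min\{m(N_{A_j}(x)),\eta\}.
$$
Apply Theorem 4 with $\delta=8\eta/9$. For some outcome, the function $u=\sum_j\ell_jK_j$ satisfies
$$
\|s-u\|\le\Lambda_\eta(s)+\frac9{4\eta}\operatorname{Hyp}(s).
$$

It remains to realize $u$ by a tree. Take a root, and one vertex for each pair consisting of an index $j$ and a class of $K_j$. Join a class of $K_j$ by an edge of length $\ell_j$ to the class of $K_{j+1}$ containing it, or to the root if $j=L$. Attach each $x\in S$ by an edge of length $\varepsilon$ to the deepest class containing its cell, or to the root if there is no such class.

This tree is compatible, and its Gromov product is $u(x,y)+\varepsilon\mathbf 1\{x=y\}$. Let $\varepsilon\to0$. ∎

**Proof of (2) and (3).** Put $\theta=1-1/p$, so that $\alpha=\theta/(1+\theta)$. If $f\ge0$ has decreasing rearrangement $f^*$ on $[0,1]$, Hölder's inequality gives
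$$
\int_0^\infty\min\{\mathbb P(f>t),\eta\}\,dt=\int_0^{\min\{\eta,1\}}f^*(v)\,dv\le\eta^\theta\|f\|_p .
$$
Write $M=M_p(s)$ and $H=\operatorname{Hyp}(s)$. Applying this inequality to each $f=s(x,\cdot)$, we obtain from Proposition 8
$$
\operatorname{Tree}(s)\le\eta^\theta M+\frac{9H}{4\eta}.
$$
If $H=0$, let $\eta\to0$. Otherwise $M>0$, and the choice $\eta=(9H/(4M))^{1/(1+\theta)}$ gives
$$
\operatorname{Tree}(s)\le2(9/4)^\alpha M^{1-\alpha}H^\alpha\le3M^{1-\alpha}H^\alpha,
$$
since $\alpha\le1/2$. This is (3). Inequality (2) follows because $M_\infty(s)\le b$. ∎

## 4. The upper bounds in Theorems 2 and 3

**Proof for Theorem 2.** For $w\in S$ let
$$
s_w(x,y)=\tfrac12\big(d(x,w)+d(y,w)-d(x,y)\big).
$$
Then $0\le s_w(x,y)\le\min\{d(x,w),d(y,w)\}$, so $M_\infty(s_w)\le\mathbb E\,d(X,w)$. Also
$$
\min\{s_w(x,z),s_w(y,z)\}-s_w(x,y)
=\tfrac12\Big(d(x,y)+d(z,w)-\max\{d(x,z)+d(y,w),\ d(y,z)+d(x,w)\}\Big).
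$$
The positive parts of this expression for the three pairings add up to $\operatorname{hyp}(x,y,z,w)$. Hence $\int\operatorname{Hyp}(s_w)\,d\mathbb P(w)=\bar h/3$, as is also noted in [4]. By the Cauchy–Schwarz inequality, some $w$ satisfies
$$
\sqrt{\mathbb E\,d(X,w)\cdot\operatorname{Hyp}(s_w)}\le\sqrt{\bar d\,\bar h/3}.
$$
By (3) with $p=\infty$, there is a compatible tree whose Gromov product $u$ satisfies
$$
\mathbb E|s_w-u|\le\sqrt{3\bar d\,\bar h}+\varepsilon/2 .
$$

We now restore the distances to $w$, as in the usual rooted reduction (compare [5, 9]). Extend each leaf edge to an infinite ray. Map $x$ to the point at distance $d(x,w)$ from the root along the ray through the leaf $x$. The induced tree pseudometric is, for $x\ne y$,
$$
d_T(x,y)=d(x,w)+d(y,w)-2u'(x,y),\qquad u'(x,y)=\min\{u(x,y),d(x,w),d(y,w)\}.
$$
Since $s_w(x,y)\le\min\{d(x,w),d(y,w)\}$, we have $|s_w-u'|\le|s_w-u|$. Thus $|d-d_T|\le2|s_w-u|$ everywhere, which gives the bound. ∎

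**Proof for Theorem 3.** Give every point weight $1$. Let $r_1<\dots<r_{L+1}=\operatorname{diam}(d)$ be the positive distances. For $j\le L$ put $A_j=\mathbf 1\{d\le r_j\}$ and $\ell_j=r_{j+1}-r_j$. Then
$$
d(x,y)=\operatorname{diam}(d)-\sum_j\ell_jA_j(x,y)\quad(x\ne y),\qquad \sum_j\ell_j\beta(A_j)=2\Delta(d).
$$
Take the graphs $K_j$ from Theorem 4. Define $d_U(x,x)=0$ and
$$
d_U(x,y)=\operatorname{diam}(d)-\sum_j\ell_jK_j(x,y)\qquad(x\ne y).
$$
These distances are at least $r_1>0$. Since the $K_j$ are nested and transitive, $d_U$ is an ultrametric. Moreover $\|d-d_U\|_1\le\frac12\sum_j\ell_j\|A_j-K_j\|$.

For $\delta=2$, the last assertion of Theorem 4 gives $\mathbb E\|d-d_U\|_1\le\Delta(d)$. This also settles the case $\Delta(d)=0$. For general $\delta$, inequality (4) gives
$$
\mathbb E\|d-d_U\|_1\le\frac{2\Delta(d)}\delta+\frac{9\delta}{16}\,n\operatorname{diam}(d).
$$
The minimum over $\delta$ is $3\sqrt{n\operatorname{diam}(d)\Delta(d)/2}$. Run the algorithm of §2.4 with both values of $\delta$ and keep the better output. ∎

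For $\delta=2$ the algorithm is especially simple. Repeatedly merge the two clusters whose representatives are closest, at a height equal to that distance. Keep one of the two representatives, with probability proportional to the size of its cluster.

## 5. Optimality

**The exponents in Theorem 1.** We use Yim's example [8, Proposition 5.1]. Partition an atomless space into sets $S_1,S_1',\dots,S_k,S_k'$, each of measure $a=1/(2k)$. Let $s=1$ on the diagonal and on all the sets $S_i\times S_i'$ and $S_i'\times S_i$, and let $s=0$ elsewhere. That proposition gives
$$
\operatorname{Tree}(s)=a,\qquad\operatorname{Hyp}(s)=a^2 .
$$
Here $M_p(s)=a^{1/p}$. Letting $a\to0$ in an inequality $\operatorname{Tree}\le C\,M_p^{1-\gamma}\operatorname{Hyp}^\gamma$ forces $(1-\gamma)/p+2\gamma\le1$, that is, $\gamma\le\alpha$. The same computation shows that no positive exponent is possible for $p=1$.

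**The exponent in Theorem 2.** In the same example put $d(x,y)=2-s(x,y)$ for $x\ne y$. This is a metric of diameter $2$. For four distinct points, $\operatorname{hyp}$ is at most $1$, and it vanishes unless at least two of the six distances equal $1$. Any two specified distances both equal $1$ with probability $a^2$. Hence $\bar h\le15a^2$.

Choose $i$ uniformly at random, and then independent points $x,x'\in S_i$ and $y,y'\in S_i'$. Almost surely, the three pairing sums are $4,2,2$. So any tree pseudometric $d_T$ has total error at least $2$ on these six pairs. The law of each pair has density at most $2/a$ with respect to $\mathbb P\otimes\mathbb P$. Therefore $\mathbb E|d-d_T|\ge a/6$, and no exponent of $\bar h$ above $1/2$ is possible.

**The coefficient in Theorem 3.** Take points $x,x',y_1,\dots,y_{n-2}$. Put $d(x,y_i)=n$ and $d(x',y_i)=n+1$, and let all other positive distances equal $1$. This is a metric with $\Delta(d)=n-2$.

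Let $d_U$ be any ultrametric. If $d_U(x,y_i)=d_U(x',y_i)$ for all $i$, its error is at least $n-2$. Otherwise the ultrametric inequality gives $d_U(x,x')\ge d_U(x,y_i)$ for some $i$, and these two pairs alone contribute error at least $n-1$. In both cases $\|d-d_U\|_1\ge\Delta(d)$.

This completes the proofs of Theorems 1–3.

**The constant in (2).** The standard random graph example (compare [6]) shows that $3$ cannot be replaced by a number below $\sqrt2$. Let $s$ be the adjacency function of $G(n,1/2)$, with loops added and the uniform measure. Then $\operatorname{Hyp}(s)\to1/8$ in probability.

There are at most $n^n$ partitions of the vertex set. By Hoeffding's inequality and a union bound, with probability tending to $1$ each of them disagrees with the graph on at least $\frac12\binom n2-n^{7/4}$ pairs. Off the diagonal, each relation $\{\langle x,y\rangle_T>t\}$ is given by a partition. Integrating over $t\in(0,1)$ yields $\operatorname{Tree}(s)\ge\frac12-o(1)$, and so $\operatorname{Tree}(s)/\sqrt{\operatorname{Hyp}(s)}\ge\sqrt2-o(1)$. We leave open whether (2) holds with the constant $\sqrt2$.
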